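\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the Least Density of the Sumset of a Dense Set of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a set of primes with relative upper density $\delta$, and let $m$ be the largest primorial with $\varphi(m)\le 1/\delta$. We show that the least possible upper density of $A+A$ is exactly $\delta\varphi(m)/m$, unless $\delta$ lies in an exceptional interval just above one of the points at which $m$ changes. The formula does fail near these points, and we find the asymptotic behaviour there. As $\delta\to0$ the exceptional intervals become extremely short. The proof combines Green's transference method with a new inequality for weighted sumsets of reduced residues.
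\end{abstract}

\section{Introduction}

Since the work of Green \cite{Green} and Green--Tao \cite{GT08} on arithmetic progressions, many results about dense sets of integers have been carried over to dense subsets of the primes. A basic question of this kind is how small $A+A$ can be when $A$ contains a proportion $\delta$ of the primes. Chipeniuk and Hamel \cite{CH} proved that $A+A$ has upper density at least
\[
C_1\delta e^{-C_2(\log(1/\delta))^{2/3}(\log\log(1/\delta))^{1/3}}.
\]
The correct order of magnitude, $\delta/\log\log(1/\delta)$, is given by work of Ramar\'e and Ruzsa \cite{RR}, which Zhao \cite{Zhao1} has extended to sparser sets. The strongest result that we know of is due to Matom\"aki \cite{Mat}, who found the asymptotically best constant.

\begin{theorem}[Matom\"aki]\label{matomaki}
If $A$ and $B$ are sets of primes with positive relative lower densities $\alpha$ and $\beta$, then $A+B$ has lower density at least
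\[
(1-o_{\alpha+\beta\to0}(1))\frac{\alpha}{e^\gamma\log\log(1/\beta)},
\]
where $\gamma$ is Euler's constant.
\end{theorem}

In this paper we look for the exact answer for $A+A$. For $0<\delta\le1$, let $F(\delta)$ be the infimum of the upper density of $A+A$ in the natural numbers, taken over all sets of primes $A$ with relative upper density $\delta$. Let $p_1<p_2<\cdots$ be the primes, and put
\[
m_k=p_1\cdots p_k,\qquad \delta_k=\frac1{\varphi(m_k)},\qquad \rho_k=\frac{\varphi(m_k)}{m_k}.
\]
The intervals $(\delta_{k+1},\delta_k]$, $k\ge1$, partition $(0,1]$. Our main result is as follows.

\begin{theorem}\label{main}
Let $k\ge1$ and $\delta_{k+1}<\delta\le\delta_k$. Then
\begin{equation}\label{twosided}
\delta\min\big\{\rho_k,\ \rho_{k+1}(\delta/\delta_{k+1})^{1/3}\big\}\le F(\delta)\le\rho_k\delta .
\end{equation}
The equality
\begin{equation}\label{exact}
F(\delta)=\rho_k\delta
\end{equation}
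holds if $k\ge2$ and $\delta\ge(1-1/p_{k+1})^{-3}\delta_{k+1}$, and also if $k=1$ and $\delta\ge5/6$.
\end{theorem}

For instance, $F(\delta)$ equals $\delta/2$ on $[5/6,1]$, $\delta/3$ on $[1/4,1/2]$, and $4\delta/15$ on $[1/30,1/8]$. For every $k$ we get $F(\delta_k)=1/m_k$. Thus the primes congruent to $1$ modulo $m_k$, which serve as an example in \cite{CH}, are exactly extremal.

It is natural to guess that \eqref{exact} holds for all $\delta$. This is false, and the next theorem shows where and by how much it fails.

\begin{theorem}\label{window}
Let $k\ge1$, let $\delta_{k+1}<\delta\le\delta_k$, and put $\xi=\delta-\delta_{k+1}$. Then
\[
F(\delta)=\delta\min\Big\{\rho_k,\ \rho_{k+1}+\frac{1+o(1)}{2e^\gamma\log\log(1/\xi)}\Big\},
\]
where $o(1)\to0$ as $\xi\to0$, uniformly in $k$.
\end{theorem}

Since $\xi<\delta$, this applies to all small $\delta$. Write $P=p_{k+1}$, so that $\rho_k-\rho_{k+1}\sim(e^\gamma P\log P)^{-1}$ by Mertens' theorem. For fixed $\epsilon>0$ and large $k$, it follows that \eqref{exact}
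\[
\text{holds if }\ \xi\ge\exp\big(-P^{(1/2-\epsilon)P}\big),\qquad
\text{and fails if }\ \xi\le\exp\big(-P^{(1/2+\epsilon)P}\big).
\]
For comparison, the interval $(\delta_{k+1},\delta_k]$ has length $e^{-(1+o(1))P}$.

\begin{remark}\label{small}
We do not obtain a closed formula for $F$ where \eqref{exact} fails, and the explicit thresholds in Theorem \ref{main} are not claimed to be optimal. For $k=1$ we will see that \eqref{exact} fails on $(1/2,5/9)$, and we leave open whether it holds on $[5/9,5/6)$.
\end{remark}

\begin{remark}\label{lower}
Our lower bounds remain true if both upper densities are replaced by lower densities, so they also sharpen the case $A=B$ of Theorem \ref{matomaki}. For lower densities, the value $\rho_k\delta$ cannot be improved when $t=\delta_k/\delta$ is an integer, as the primes congruent to $1$ modulo $tm_k$ show. For all other small $\delta$ it is correct up to a factor $1+O(1/\log(1/\delta))$, as one sees from the modulus $\lfloor\delta_{k-1}/\delta\rfloor m_{k-1}$.
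\end{remark}

Taking $A$ to be the set of primes in a union of residue classes, we obtain the following.

\begin{corollary}
For every positive integer $m$ and every nonempty $B\subset\Z_m^*$ we have $|B+B|\ge F(|B|/\varphi(m))\,m$. If $|B|\ge\varphi(m)/\varphi(m_k)$, then $|B+B|\ge m/m_k$.
\end{corollary}

The reduction to a problem in $\Z_m^*$ follows \cite{CH} and \cite{Mat}, and the use of compressions in that problem is due to Matom\"aki \cite{Mat}. Bounding sumsets in a product by induction from a one-dimensional inequality goes back to Woodall \cite{Woodall} and Hajela--Seymour \cite{HS}. Gon\c calves and Radchenko \cite{GR} recently obtained sharp inequalities of this type for cubes, and Zhao \cite{Zhao2} applied them, with compressions, to sums of three squares of primes. Our main new ingredients are Lemma \ref{onedim} and Proposition \ref{product}. They replace the usual power bound by a minimum over subgroups, which is sharp on whole intervals of densities.

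\section{Preliminaries and an outline of the proof}

We write $\Z_m=\Z/m\Z$ and $\Z_m^*$ for its group of units. The letters $p$ and $q$ denote primes, and $\E f$ is the average of $f$ over its domain. For functions on $\Z_N$ we put
\[
\widehat f(r)=\frac1N\sum_xf(x)e^{-2\pi irx/N},\qquad f*g(x)=\sum_yf(y)g(x-y),
\]
and norms are taken with respect to counting measure. We use Pollard's theorem \cite{Pollard}: if $N$ is prime, $U,V\subset\Z_N$, and $t$ is an integer with $1\le t\le\min(|U|,|V|)$, then
\[
\sum_x\min\big(t,1_U*1_V(x)\big)\ge t\min(N,|U|+|V|-t).
\]
The case $t=1$ is the Cauchy--Davenport theorem.

A \emph{weight} is a function $a:\Z_m^*\to[0,1]$. For two weights $a,b$ and $z\in\Z_m$, define
\[
\Delta_{a,b}(z)=\max\Big\{\frac{a(x)+b(y)}2:\ x+y=z,\ a(x)>0,\ b(y)>0\Big\},
\qquad \sigma(a,b)=\frac1m\sum_{z\in\Z_m}\Delta_{a,b}(z).
\]
An empty maximum is always taken to be $0$. We abbreviate $\sigma(a,a)$ to $\sigma(a)$.

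In Section 3 we reduce the study of $F$ to minimizing $\sigma(a)$ for given $\E a$. In Section 4 we prove lower bounds for $\sigma(a)$, treating the prime factors of $m$ one at a time. In Section 5 we combine these results and give the matching examples.

\section{Sumsets of primes in residue classes}

The purpose of this section is to pass from sets of primes to weights and back. The first direction is of the same type as the reductions in \cite{CH,Mat}. We give the proof because we cannot afford to lose a constant factor.

\begin{proposition}\label{transfer}
Let $0<\epsilon<\delta\le1$, let $n$ be sufficiently large, and put $W=\lfloor\frac15\log\log n\rfloor$ and $m=\prod_{p\le W}p$. Let $A_n$ be a set of at least $\delta\pi(n)$ primes in $[1,n]$. Then there is a weight $a$ on $\Z_m^*$ such that
\[
\E a\ge\delta-\epsilon\qquad\text{and}\qquad|A_n+A_n|\ge(\sigma(a)-\epsilon)\,2n.
\]
\end{proposition}

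Choose a prime $N\in(3n/m,6n/m]$ and identify $\Z_N$ with $\{1,\dots,N\}$. For $0<b<m$ coprime to $m$, let $\nu^{(b)}(x)=\frac{\varphi(m)}m\log(mx+b)$ if $mx+b$ is prime, and let $\nu^{(b)}(x)=0$ otherwise. Put $f^{(b)}(x)=\nu^{(b)}(x)1_{A_n}(mx+b)$. We need the following estimates of Green \cite[Lemmas 6.2 and 6.6]{Green}, in which the case $r=0$ is the Siegel--Walfisz theorem.

\begin{lemma}\label{green}
Uniformly in $b$ and $A_n$, we have $\max_r|\widehat{\nu^{(b)}}(r)-1_{r=0}|=o(1)$ as $n\to\infty$, and $\|\widehat{f^{(b)}}\|_3\le C$ for an absolute constant $C$.
\end{lemma}

\begin{lemma}\label{pair}
Fix $\tau>0$ and let $n$ be sufficiently large. Suppose that $f=f^{(b)}$ and $g=f^{(b')}$ satisfy $\E f,\E g\ge4\tau$ and $\E f+\E g\le1$. Then $f*g$ is positive at no fewer than $(\E f+\E g-8\tau)N$ points.
\end{lemma}

\begin{proof}
We use the decomposition of \cite{Green,GT06}. Let $\eta>0$, and let $\Lambda=\{r:|\widehat f(r)|\ge\eta\}$, so that $|\Lambda|\le(C/\eta)^3$. By the pigeonhole principle, the set
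\[
B=\{x:|e^{2\pi irx/N}-1|\le\eta\text{ for all }r\in\Lambda\}
\]
has $|B|\gg_\eta N$. Let $f_1(x)$ be the average of $f(x+y-y')$ over $y,y'\in B$. Then $\widehat{f_1}=|\beta|^2\widehat f$, where $\beta(r)$ is the average of $e^{2\pi iry/N}$ over $y\in B$. Hence $\E f_1=\E f$, both $|\widehat{f_1}|$ and $|\widehat f-\widehat{f_1}|$ are at most $|\widehat f|$, and $\|\widehat f-\widehat{f_1}\|_\infty\le2\eta$. Since $f\le\nu^{(b)}$ and $\sum_r|\beta(r)|^2=N/|B|$, Lemma \ref{green} gives
\[
0\le f_1\le\sum_r|\widehat{\nu^{(b)}}(r)||\beta(r)|^2\le1+\tau
\]
for large $n$. Define $g_1$ in the same way. By Plancherel's identity and H\"older's inequality,
\begin{equation}\label{error}
\|f*g-f_1*g_1\|_2^2\ll\eta N^3\sum_r\big(|\widehat f(r)||\widehat g(r)|^2+|\widehat f(r)|^2|\widehat g(r)|\big)\ll\eta N^3.
\end{equation}

The sets $U=\{f_1\ge\tau\}$ and $V=\{g_1\ge\tau\}$ have sizes at least $(\E f-2\tau)N$ and $(\E g-2\tau)N$. Pollard's theorem with $t=\lceil\tau N\rceil$ shows that $1_U*1_V\ge\tau t$ at no fewer than $(\E f+\E g-7\tau)N$ points. At these points $f_1*g_1\ge\tau^4N$. By \eqref{error}, $f*g$ vanishes at only $O(\eta\tau^{-8}N)$ of them. This is at most $\tau N$ if $\eta$ is small in terms of $\tau$.
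\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Let $a^*(b)=\frac mn\sum_xf^{(b)}(x)$. By the Siegel--Walfisz theorem $a^*(b)\le1+o(1)$ uniformly in $b$, and by the prime number theorem
\[
\E a^*=\frac1n\sum_{p\in A_n,\ p>m}\log p\ge\delta-o(1).
\]
Put $a(b)=\min(1,a^*(b))$ if $a^*(b)\ge\epsilon/2$, and $a(b)=0$ otherwise. Then $\E a\ge\delta-\epsilon$.

The functions $f^{(b)}$ are supported in $[1,N/3]$, so no sum of two points of their supports exceeds $N$. If $a(b)$ and $a(b')$ are positive, Lemma \ref{pair} with $\tau=\epsilon/48$ shows that $A_n+A_n$ has at least $(a(b)+a(b')-\epsilon)n/m$ elements congruent to $b+b'$ modulo $m$. Choosing the best pair for each residue class and summing gives the result.
\end{proof}

The converse direction is a construction.

\begin{lemma}\label{construct}
For every $m$ and every nonzero weight $a$ on $\Z_m^*$ we have $F(\E a)\le\sigma(a)$.
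\end{lemma}

\begin{proof}
Choose integers $n_i\ge3$ with $\log n_i\ge n_{i-1}^2$. Let $A=\bigcup_iB_i$, where $B_i$ is the set of primes $p\nmid m$ with
\[
\max\big(\sqrt{n_i},\,(1-a(p))n_i\big)<p\le n_i.
\]
We will use the fact that an interval $((1-t)L,L]$ with $0\le t\le1$ meets $[0,y]$ in length at most $ty$, with equality at $y=L$.

Let $\sqrt{n_i}<y\le\sqrt{n_{i+1}}$. The blocks before $B_i$ have $O(\sqrt{\log y})$ elements in total, so they take part in only $O(\pi(y)\sqrt{\log y})=o(y)$ sums up to $y$. The prime number theorem for progressions gives $|A\cap[1,y]|\le(\E a+o(1))\pi(y)$, with equality at $y=n_i$. So $A$ has relative upper density $\E a$. The elements of $B_i+B_i$ congruent to $z$ modulo $m$ lie in $((1-\Delta_{a,a}(z))2n_i,2n_i]$, and therefore at most $\Delta_{a,a}(z)y/m+1$ of them lie in $[1,y]$. Summing over $z$ completes the proof.
\end{proof}

\section{Sumsets of weighted subsets of $\Z_m^*$}

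This section is devoted to the following proposition.

\begin{proposition}\label{local}
Let $k\ge1$, let $m$ be a squarefree multiple of $m_{k+2}$, and let $a$ be a weight on $\Z_m^*$ with $\E a=\delta\in(\delta_{k+1},\delta_k]$.

(i) We have $\sigma(a)\ge\delta\min\{\rho_k,\rho_{k+1}(\delta/\delta_{k+1})^{1/3}\}$.

(ii) If $\delta\ge0.825$, then $\sigma(a)\ge\delta/2$.

(iii) For each $\epsilon\in(0,1)$ there is $\xi_0>0$, depending only on $\epsilon$, such that if $\xi=\delta-\delta_{k+1}\le\xi_0$, then
\[
\sigma(a)\ge\delta\min\Big\{\rho_k,\ \rho_{k+1}+\frac{1-\epsilon}{2e^\gamma\log\log(1/\xi)}\Big\}.
\]
\end{proposition}

Let $\Pi$ be the set of prime factors of a squarefree modulus $m$. After translating by $-1$, we may identify $\Z_m^*$ with
\[
\Omega_\Pi=\prod_{p\in\Pi}\{0,1,\dots,p-2\}\subset\prod_{p\in\Pi}\Z_p .
\]
This does not affect $\sigma$. We call a weight on $\Omega_\Pi$ \emph{decreasing} if it is nonincreasing in each coordinate. The next lemma is a weighted form of the compression in \cite{Mat}.

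\begin{lemma}\label{compress}
For every weight $a$ there is a decreasing weight $a'$ with $\E a'=\E a$ and $\sigma(a')\le\sigma(a)$.
\end{lemma}

\begin{proof}
Fix $p\in\Pi$ and write points as $(x',x_p)$. Sort each function $a(x',\cdot)$ into nonincreasing order. For fixed $z'$ and $t>0$, the set $\{z_p:\Delta_{a,a}(z',z_p)\ge t\}$ is the union of the sumsets
\[
\{a(x',\cdot)\ge s\}+\{a(y',\cdot)\ge s'\}\qquad(x'+y'=z',\quad s,s'>0,\quad s+s'\ge2t).
\]
After sorting, each of these is an initial segment of $\{0,\dots,p-1\}$, and by the Cauchy--Davenport theorem it is no larger than before. Initial segments are nested, so the union is no larger either. Thus $\sigma(a)$ does not increase. A sorting that changes $a$ lowers $\sum_xa(x)\sum_px_p$, and $a$ has finitely many rearrangements, so repeated sorting ends at a decreasing weight.
\end{proof}

For the rest of this section all weights are decreasing. Given $p\in\Pi$, the \emph{slices} of $a$ in direction $p$ are the weights $a_i=a(\cdot,i)$ on $\Omega_{\Pi\setminus\{p\}}$, for $0\le i\le p-2$. From the definition of $\sigma$,
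\begin{equation}\label{slice}
\sigma(a,b)\ge\frac1p\sum_{z=0}^{p-1}\max_{i+j=z}\sigma(a_i,b_j).
\end{equation}
We will work with either of the following two choices of parameters:
\begin{equation}\label{params}
\kappa=\frac43,\quad c_p=1+\frac1{p-1};\qquad\text{or}\qquad
\kappa=\frac32,\quad c_p=1+\min\Big(2^{-16},\frac1{p-1}\Big).
\end{equation}
The second choice is needed only in part (iii), to handle the possibility that $p_{k+2}=p_{k+1}+2$.

\begin{lemma}\label{onedim}
Let $p$ be prime and put $M=p-1$. Let $1=f_0\ge\dots\ge f_{M-1}\ge0$ and $1=g_0\ge\dots\ge g_{M-1}\ge0$, and put $\ell=(\sum_if_i)^{1/2}(\sum_jg_j)^{1/2}$. For either choice in \eqref{params},
\[
H:=\sum_{z=0}^{M}\max_{i+j=z}(f_ig_j)^{\kappa/2}\ge\ell\min(c_p,\ell^{\kappa-1}).
\]
\end{lemma}

\begin{proof}
Put $\theta=\kappa/2$ and $\lambda=\min(c_p,\ell^{\kappa-1})$. If $\ell=1$ the claim is trivial. So let $\ell>1$, which forces $p\ge3$ and $\lambda>1$. By continuity we may assume that $r:=\min(f_1,g_1)>0$. For $1\le j\le M-1$ let $h_j=\max(f_j,g_j)$ and $e_j=\min(h_j,r)$, and put
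\[
x=\sum_je_j,\qquad d=\frac12\sum_j(h_j-e_j),\qquad y=x+d.
\]
Since $f_j+g_j\le h_j+e_j$, we have $\ell\le1+y$. Also put
\[
w=r^{1-\theta},\qquad r_*=r^{1/(1-\theta)},\qquad L=\frac{2(1-r^\theta)}{1-r},
\]
with $L=\kappa$ if $r=1$. By concavity, $L$ is a decreasing function of $r$, so $L\ge\kappa$.

Let $J$ be the last index with $e_J\ge r_*$. It exists because $e_1=r$. In $H$ we use the pairs $(z,0)$ and $(0,z)$ for $z\le J$, and the pairs $(z-1,1)$ and $(1,z-1)$ for $z>J$. This gives
\[
H\ge1+\sum_{1\le j\le J}h_j^\theta+\sum_{J\le j\le M-1}(re_j)^\theta.
\]
For $j<J$ we have $e_j^\theta\ge e_j/w$, and for $j>J$ we have $(re_j)^\theta\ge e_j/w$. If $h_j>e_j$, then $e_j=r$ and $j\le J$, and concavity gives $h_j^\theta-e_j^\theta\ge L(h_j-e_j)/2$. Hence
\begin{equation}\label{cut}
H\ge1+\frac{x-e_J}w+(1+r^\theta)e_J^\theta+Ld.
\end{equation}
The concave function $e\mapsto(1+r^\theta)e^\theta-e/w$ equals $r_*^\theta$ at $e=r_*$, and equals $r^{2\theta}\ge r_*^\theta$ at $e=r$. Therefore
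\begin{equation}\label{cut2}
H\ge1+\min(1/w,L)\,y+r_*^\theta .
\end{equation}

\smallskip
\noindent\textbf{The case $\kappa=3/2$.} Here $r=w^4$ and $r_*^\theta=w^{12}$. If $\ell>13$, then $y>12$. Since $L\ge3/2$ and $12(1/w-1)+w^{12}\ge1$, \eqref{cut2} gives $H\ge\ell+1$, and this is at least $c_p\ell$ because $\ell\le M$. If $\ell\le13$ and $w\ge1/2$, then $H\ge\ell+2^{-12}\ge c_p\ell$. If $w<1/2$, then $\min(1/w,L)\ge28/15$. As $\ell-1\ge\lambda^2-1\ge2(\lambda-1)$, we get
\[
H-\lambda\ell\ge(28/15-\lambda)(\ell-1)-(\lambda-1)\ge0.
\]

\smallskip
\noindent\textbf{The case $\kappa=4/3$, $p=3$.} Here $H=1+h_1^{2/3}+(rh_1)^{2/3}$. The quantity $H-(1+h_1+r)$ is concave in $r\in[0,h_1]$ and is nonnegative at both endpoints. So $H\ge1+h_1+r\ge2\ell-1\ge\ell^{4/3}$, as $1\le\ell\le2$.

\smallskip
\noindent\textbf{The case $\kappa=4/3$, $p\ge5$, $w\le1/\lambda$.} Here $r=w^3$, $r_*^\theta=w^6$, $\lambda\le5/4$ and $y\ge y_0:=\lambda^3-1$. Put
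\[
K=\frac{\lambda^4-1}{\lambda^3-1}=\lambda+\frac1{\lambda^2+\lambda+1}\le\frac{369}{244}<1.513,
\]
so that $1+Ky_0=\lambda(1+y_0)$. We have $L=2(1+w)/(1+w+w^2)$, so $L\ge1/w$ when $w\ge5/8$, and $\min(1/w,L)\ge8/5$ when $w\le5/8$. In both ranges the coefficient of $y$ in \eqref{cut2} is at least $\lambda$. To prove $H\ge\lambda(1+y)$, it therefore suffices to show that
\[
\min(1/w,L)\,y_0+w^6\ge Ky_0.
\]
This is clear if $w\le5/8$. Otherwise, since $6/y_0\ge384/61>1.3^7$, the AM--GM inequality gives
\[
\frac{y_0}w+w^6\ge\frac76\Big(\frac6{y_0}\Big)^{1/7}y_0\ge1.516\,y_0.
\]

\smallskip
\noindent\textbf{The case $\kappa=4/3$, $p\ge5$, $w>1/\lambda$.} Now $w>1/c_p\ge4/5$, and we show that $H\ge c_p(1+y)$. We have $L>c_p$ and $x-e_J\le(M-2)w^3$. So \eqref{cut} gives $H-c_p(1+y)\ge D(e_J)$, where
\[
D(e)=(M-2)(w^2-c_pw^3)+(1+w^2)e^{2/3}-c_pe-1/M.
\]
As $D$ is concave and $w^9\le e_J\le w^3$, it is enough to check the two endpoints. Using $c_p=1+1/M$, we find
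\begin{align*}
D(w^3)&=(1-w)\Big[(M-1)w^2-w^3-\frac{1+w+w^2}M\Big],\\
D(w^9)&=(1-w)\Big[(M-2)w^2+w^8-(1+w+w^2)\frac{1+(M-1)w^3-w^6}M\Big].
\end{align*}
The first bracket is at least $2w^2-3/4>0$. If $M\ge6$, the second is at least $4w^2-(1+w+w^2)>0$. If $M=4$, the second is $G(w)/4$, where
\[
G(w)=5w^8+w^7+w^6-3w^5-3w^4-3w^3+7w^2-w-1.
\]
We have $G(4/5)>0.24$ and
\[
G'(w)=(14w-9w^2-1)+w^3(40w^4+7w^3+6w^2-15w-12).
\]
On $[4/5,1]$ the first expression in parentheses is at least $4$, and the second increases from the value $-0.192$. So $G$ is positive on this interval.
\end{proof}

We now pass to many primes. For $T\subset\Pi$ let $\varphi_T=\prod_{p\in T}(p-1)$, and define
\[
R_\Pi(s)=\prod_{p\in\Pi}\Big(1-\frac1p\Big)\cdot\min_{T\subset\Pi}\Big\{\max(1,s\varphi_T)^{\kappa-1}\prod_{p\in\Pi\setminus T}c_p\Big\}.
\]
This function is nondecreasing, and it satisfies
\begin{equation}\label{slope}
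R_\Pi(ts)\ge t^{\kappa-1}R_\Pi(s)\qquad(0\le t\le1).
\end{equation}

\begin{proposition}\label{product}
Let $\Pi$ be any finite set of primes, let $a,b$ be decreasing weights on $\Omega_\Pi$, and let $s=(\E a\,\E b)^{1/2}$. For either choice in \eqref{params}, we have $\sigma(a,b)\ge sR_\Pi(s)$.
\end{proposition}

\begin{proof}
We may assume $s>0$, and we use induction on $|\Pi|$. For $\Pi=\emptyset$ the claim is the AM--GM inequality. Otherwise take any $p\in\Pi$, let $\Pi'=\Pi\setminus\{p\}$, and form the slices in direction $p$. Put
\[
f_i=\E a_i/\E a_0,\qquad g_j=\E b_j/\E b_0,\qquad s_0=(\E a_0\,\E b_0)^{1/2}.
\]
With $\ell$ as in Lemma \ref{onedim}, we have $s_0\ell=s(p-1)$ and $s_0\ge s$. The induction hypothesis and \eqref{slope} give
\begin{equation}\label{cross}
\sigma(a_i,b_j)\ge s_0R_{\Pi'}(s_0)(f_ig_j)^{\kappa/2}.
\end{equation}
By \eqref{slice} and Lemma \ref{onedim},
\begin{equation}\label{step}
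\sigma(a,b)\ge s\Big(1-\frac1p\Big)R_{\Pi'}(s_0)\min(c_p,\ell^{\kappa-1}).
\end{equation}
Let $T$ attain the minimum in $R_{\Pi'}(s_0)$. If $c_p\le\ell^{\kappa-1}$, the right side of \eqref{step} is at least the term of $sR_\Pi(s)$ indexed by $T$. Otherwise it is at least the term indexed by $T\cup\{p\}$, because $\ell\max(1,s_0\varphi_T)\ge\max(1,s\varphi_{T\cup\{p\}})$.
\end{proof}

The minimum over $T$ is easy to estimate.

\begin{lemma}\label{evaluate}
Let $\Pi=\{q_1<q_2<\cdots\}$ and $1\le k<|\Pi|$. Suppose that $c_q=q/(q-1)$ for all $q\ge q_{k+1}$, and that $u:=s\prod_{i\le k+1}(q_i-1)\ge1$. Then
\[
R_\Pi(s)\ge\prod_{i\le k}\Big(1-\frac1{q_i}\Big)\cdot\min\Big\{1,\Big(1-\frac1{q_{k+1}}\Big)u^{\kappa-1}\Big\}.
\]
\end{lemma}

\begin{proof}
Since $c_p$ is nonincreasing in $p$, it suffices to consider $T=\{q_1,\dots,q_t\}$. The terms with $t\le k$ are at least $\prod_{i\le k}(1-1/q_i)$, and $t=k+1$ gives the second entry of the minimum. Each further prime $q$ is at least $5$, and including it multiplies the term by $(1-1/q)(q-1)^{\kappa-1}>1$.
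\end{proof}

\begin{proof}[Proof of Proposition \ref{local}(i)]
Apply Proposition \ref{product} and Lemma \ref{evaluate} with $\kappa=4/3$, $s=\delta$ and $u=\delta/\delta_{k+1}$.
\end{proof}

For part (ii) we need the arithmetic mean of $\E a$ and $\E b$ in place of the geometric mean. We obtain it by choosing representations at random, a device also used in \cite{Zhao2}.

\begin{lemma}\label{dense}
Suppose that all primes in $\Pi$ are at least $5$. If $a,b$ are decreasing weights on $\Omega_\Pi$ with $\E a,\E b\ge0.65$, then $\sigma(a,b)\ge(\E a+\E b)/2$.
\end{lemma}

\begin{proof}
Independently for each $p\in\Pi$, choose $z_p$ uniformly from $\{0,\dots,M\}$, where $M=p-1$. Split $z_p$ into two parts as follows, and assign the parts to $x_p$ and $y_p$ in random order.

If $p=5$, split $0,1,2,3$ as $0+0$, $0+1$, $0+2$, $1+2$. Split $4$ as $1+3$ with probability $9/10$, and as $2+2$ otherwise. If $p\ge7$, let one part be $\lfloor z_p/2\rfloor$ or $\min(z_p,M/2)$, each with probability $1/2$. We claim that
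\begin{equation}\label{tails}
\Pr(x_p\ge j)\le(1-j/M)^{5/3}\qquad(1\le j\le M).
\end{equation}
For $p=5$ the probabilities are $0.6$, $0.31$, $0.09$, $0$, while the bounds are at least $0.619$, $0.314$, $0.099$, $0$. For $p\ge7$ the probability is $0$ if $j>M/2$. If $j\le M/2$ and $t=1-j/M$, it equals
\[
\frac{7M/2+5-6j}{4(M+1)}=\frac{M}{M+1}\Big(\frac{3t}2-\frac58\Big)+\frac1{M+1}\cdot\frac54\le\frac{9t}7-\frac5{14},
\]
since $M\ge6$. The minimum of $t^{5/3}-9t/7$ is $-\frac{18}{35}(27/35)^{3/2}>-0.35>-5/14$. This proves \eqref{tails}.

Write $\mathbf E$ for expectation over these choices. If $\phi\ge0$ is nondecreasing in each coordinate, then
\[
\mathbf E\,\phi(x)^{5/3}\le(\E\phi)^{5/3}.
\]
For one coordinate this follows from \eqref{tails} and Minkowski's inequality, on writing $\phi$ as a nonnegative combination of the functions $1_{x_p\ge j}$. The general case follows by treating the coordinates one after another.

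Let $\alpha=\E a$, let $d_t$ be the proportion of $\Omega_\Pi$ on which $a\le t$, and put $d=d_0\le1-\alpha$. By the last inequality, $\Pr(a(x)\le t)\le d_t^{5/3}$. Since $(1-v^{5/3})/(1-v)$ increases with $v$,
\[
\mathbf E\big[a(x)-1_{a(x)=0}\big]\ge\int_0^1(1-d_t^{5/3})\,dt-d^{5/3}\ge\alpha\frac{1-d^{5/3}}{1-d}-d^{5/3}.
\]
The right side is at least $\alpha$. Indeed, $v=1-\alpha$ satisfies $d\le v\le0.35<2^{-3/2}$, and so
\[
\alpha(1-d^{2/3})\ge(1-v)(1-v^{2/3})\ge(1-v)v^{2/3}\ge(1-d)d^{2/3}.
\]
The same argument applies to $b(y)$. Finally, $x+y$ is uniformly distributed, and
\[
2\Delta_{a,b}(x+y)\ge a(x)-1_{a(x)=0}+b(y)-1_{b(y)=0}.
\]
Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}(ii)]
Slice $a$ in direction $2$ and then in direction $3$. The two resulting weights $a_0,a_1$ satisfy $\E a_0+\E a_1=2\delta$, so each has mean at least $0.65$. By \eqref{slice} and Lemma \ref{dense},
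\[
\sigma(a)\ge\tfrac16\big(\sigma(a_0,a_0)+\sigma(a_0,a_1)+\sigma(a_1,a_1)\big)\ge\tfrac14(\E a_0+\E a_1)=\delta/2.\qedhere
\]
\end{proof}

For part (iii) we must show that even a very small slice produces many sums. For $y\in\Omega_\Pi$, put
\[
\rho(y)=\prod_{p\in\Pi:\ y_p=0}\Big(1-\frac1p\Big).
\]

\begin{lemma}\label{onepoint}
If $a,b$ are decreasing weights on $\Omega_\Pi$ and $b(y)>0$, then $\sigma(a,b)\ge\frac12\rho(y)\,\E a$.
\end{lemma}

\begin{proof}
Let $S=\{p:y_p\ne0\}$. Since $b$ is decreasing, it is positive on the set $V$ of all vectors of zeros and ones supported on $S$. Let $U\subset\Omega_\Pi$, and form $U+V$ by adding $\{0,1\}$ in the directions $p\in S$ one at a time. When direction $p$ is reached, each nonempty line in that direction has at most $p-1$ points, and it gains at least one. So $|U+V|\ge|U|\prod_{p\in S}p/(p-1)$, which says that
\[
\frac{|U+V|}m\ge\rho(y)\frac{|U|}{\varphi(m)}.
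\]
If $U=\{a>t\}$, then $\Delta_{a,b}>t/2$ on $U+V$. Integrating over $0<t<1$ gives the result.
\end{proof}

The next lemma is the usual moment bound for large values of $n/\varphi(n)$, in the present setting.

\begin{lemma}\label{tail}
Every subset of $\Omega_\Pi$ with density at least $\beta$ contains a point $y$ with
\[
\rho(y)\ge\frac{1-o(1)}{e^\gamma\log\log(1/\beta)},
\]
where $o(1)\to0$ as $\beta\to0$, uniformly in $\Pi$.
\end{lemma}

\begin{proof}
For $u\ge2$ we have
\[
\E\rho^{-u}=\prod_{p\in\Pi}\Big(1+\frac{(1-1/p)^{-u}-1}{p-1}\Big)\le C\prod_{p\le u}\Big(1-\frac1p\Big)^{-u}
\]
with $C$ absolute, since the factors with $p>u$ are $1+O(u/p^2)$. Some point of the set therefore has $\rho(y)\ge(\beta/C)^{1/u}\prod_{p\le u}(1-1/p)$. Take $u=\log(1/\beta)\log\log(1/\beta)$ and apply Mertens' theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}(iii)]
Suppose that for some $\epsilon$ there is a sequence of decreasing counterexamples with $\xi\to0$. After passing to a subsequence, either $k$ is fixed or $k\to\infty$. We take $\kappa=4/3$ in the first case and $\kappa=3/2$ in the second. In both cases
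\begin{equation}\label{counter}
\sigma(a)<\rho_k\delta\qquad\text{and}\qquad\sigma(a)\le(1+o(1))\rho_{k+1}\delta.
\end{equation}
Write $P=p_{k+1}$ and $Q=p_{k+2}$. In the second case we may assume that $P>2^{16}$.

The points with $x_p=0$ for all $p\le P$ contribute at most $\delta_{k+1}$ to $\E a$. So there is an odd prime $q\le P$ such that the points with $x_q\ne0$ contribute at least $\xi/P$. Form the slices $a_j$ in direction $q$, and put
\[
\Pi'=\Pi\setminus\{q\},\qquad\alpha=\E a_0,\qquad f_j=\E a_j/\alpha,\qquad\ell=\sum_jf_j.
\]
Then $\E a_1\ge\xi/P$ and $\alpha\ell=(q-1)\delta$.

We first show that almost all of the mass lies in $a_0$. Apply Lemma \ref{evaluate} to $\Pi'$ with $s=\alpha$. Here $q_{k+1}=Q$ and $u=\delta\varphi(m_{k+2})/\ell\ge(Q-1)/\ell\ge1$. We obtain
\begin{equation}\label{inner}
\Big(1-\frac1q\Big)R_{\Pi'}(\alpha)\ge\rho_{k+1}\min(1,Y),\qquad
Y=\Big(1-\frac1Q\Big)\Big(\frac{Q-1}\ell\Big)^{\kappa-1}.
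\end{equation}
As $c_q\ge P/(P-1)$, it follows from \eqref{step} that
\begin{equation}\label{mins}
\frac{\sigma(a)}{\rho_{k+1}\delta}\ge\min(1,Y)\,\min\Big(\frac P{P-1},\ell^{\kappa-1}\Big).
\end{equation}
If $k\to\infty$, then $\ell\le P-1\le Q-3$ gives
\[
Y^2\ge\frac{(Q-1)^3}{Q^2(Q-3)}>1.
\]
By \eqref{counter} and \eqref{mins} we then have $\ell^{1/2}<P/(P-1)$, so $\ell\to1$. If $k$ is fixed, the right side of \eqref{mins} is at least the smallest of
\[
\ell^{1/3},\qquad\frac P{P-1},\qquad\Big(1-\frac1Q\Big)\frac P{P-1},\qquad\Big(1-\frac1Q\Big)(Q-1)^{1/3}.
\]
The last three are constants greater than $1$. So \eqref{counter} again forces $\ell\to1$, and then $Y>1$ eventually.

In both cases, therefore, $f_1\to0$, and we may assume that $Y>1$. Put $K=\alpha\rho_{k+1}q/(q-1)$. By \eqref{cross} and \eqref{inner},
\[
\sigma(a_0,a_j)\ge Kf_j^{3/4}\ge Kf_j\qquad(0\le j\le q-2).
\]
For $j=1$ we combine the first of these bounds with Lemma \ref{onepoint}, using the coefficients $f_1^{1/4}$ and $1-f_1^{1/4}$. For any $y\in\Omega_{\Pi'}$ with $a_1(y)>0$, this gives
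\[
\sigma(a_0,a_1)\ge Kf_1+\tfrac12(1-f_1^{1/4})\rho(y)\alpha.
\]
Summing over $j$ in \eqref{slice}, and recalling that $\alpha\ell=(q-1)\delta$ and $\ell\to1$, we find
\begin{equation}\label{gain}
\sigma(a)\ge\rho_{k+1}\delta+\Big(\frac12-o(1)\Big)\Big(1-\frac1q\Big)\rho(y)\,\delta.
\end{equation}

Now $(1-1/q)\rho(y)$ is the value of $\rho$ at the point $(y,0)\in\Omega_\Pi$. The points $(y,0)$ with $a_1(y)>0$ have density at least $\xi/P^2$ in $\Omega_\Pi$. This is eventually at least $\xi^3$, since $P^2\ll\varphi(m_k)\le1/\xi$. By Lemma \ref{tail} we may choose $y$ with
\[
\Big(1-\frac1q\Big)\rho(y)\ge\frac{1-o(1)}{e^\gamma\log\log(1/\xi)}.
\]
Then \eqref{gain} contradicts the choice of the counterexamples.
\end{proof}

\section{Completion of the proofs of Theorems \ref{main} and \ref{window}}

\noindent\textbf{Lower bounds.} Let $A$ have relative upper density $\delta\in(\delta_{k+1},\delta_k]$. Let $\epsilon>0$ be so small that $\delta'=\delta-2\epsilon$ exceeds $\delta_{k+1}$. For infinitely many $n$, the set $A_n=A\cap[1,n]$ has at least $(\delta-\epsilon)\pi(n)$ elements. For large such $n$, Proposition \ref{transfer} gives a primorial $m\ge m_{k+2}$ and a weight $a$ on $\Z_m^*$ with $\E a\ge\delta'$ and
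\[
\frac{|(A+A)\cap[1,2n]|}{2n}\ge\sigma(a)-\epsilon.
\]
Since $\sigma(ta)=t\sigma(a)$ for $0<t\le1$, we may assume that $\E a=\delta'$. Applying Proposition \ref{local} and letting $\epsilon\to0$ proves all of the lower bounds in Theorems \ref{main} and \ref{window}. Note here that the minimum in \eqref{twosided} equals $\rho_k$ exactly when $\delta\ge(1-1/p_{k+1})^{-3}\delta_{k+1}$. If $\delta$ is instead the relative lower density of $A$, the argument applies to all large $n$, as claimed in Remark \ref{lower}.

\medskip
\noindent\textbf{Upper bounds.} Let $a$ equal $\delta/\delta_k$ at one point of $\Z_{m_k}^*$ and vanish elsewhere. Then $\E a=\delta$ and $\sigma(a)=\rho_k\delta$. Lemma \ref{construct} gives $F(\delta)\le\rho_k\delta$, which completes the proof of Theorem \ref{main}.

For Theorem \ref{window}, let $\xi\to0$ and write $P=p_{k+1}$. Suppose first that $\varphi(m_{k+1})>\xi^{-1/2}$. Then $P\to\infty$ and $\log\log(1/\xi)\ll\log P$, whereas $\rho_k-\rho_{k+1}\le1/P$. The minimum in the theorem is then $\rho_k$, and there is nothing more to prove.

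Otherwise we add to the extremal residue class a very small set, defined by congruences to many primes. (Such congruences are also the basis of the example of Alsetri and Shao \cite{AS} for densities near $1$.) Let $l\ge k+1$ be the largest integer with $\varphi(m_l)\le\xi^{-1/2}$, and put $s=\xi\varphi(m_l)\le\xi^{1/2}$ and $\Pi=\{p_1,\dots,p_l\}$. Let $U$ be the set of $x\in\Omega_\Pi$ with $x_p=0$ for all $p\le P$, and let $v$ be any point of $\Omega_\Pi\setminus U$. The weight $a=1_U+s1_{\{v\}}$ has mean $\delta_{k+1}+\xi=\delta$. Considering the sets $U+U$, $U+v$ and $\{2v\}$ in turn, we find
\[
\sigma(a)\le\frac1{m_{k+1}}+\frac{1+s}2\,\delta_{k+1}\rho_l+\frac s{m_l}
\le\delta\Big(\rho_{k+1}+\frac{1+3s}2\rho_l\Big).
\]
By the choice of $l$ we have $p_l\sim\frac12\log(1/\xi)$, so Mertens' theorem gives $\rho_l\sim(e^\gamma\log\log(1/\xi))^{-1}$. Theorem \ref{window} now follows from Lemma \ref{construct}.\qed

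\medskip
Finally, take the same weight with $k=1$, $l=3$ and any $s\in(0,1]$. It has mean $\delta=1/2+s/8$ and satisfies $\sigma(a)\le(7+3s)/30$, which is less than $\delta/2$ when $s<4/9$. Thus \eqref{exact} fails on $(1/2,5/9)$, as stated in Remark \ref{small}.

\end{document}
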